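\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\muc}{\mu_0^{\circ}}

\begin{document}
\title{\bf Sharp bounds on the relative treatment effect\\ at every level of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relative treatment effect $\gamma=\pr\{Y(1)>Y(0)\}-\pr\{Y(1)<Y(0)\}$ is identified when the potential outcomes are independent. For ordinal outcomes with unrestricted dependence, \citet{LZD} found its sharp bounds. We derive the sharp bounds over the whole range between these two cases, measuring dependence by the mutual information $I$. The result holds for arbitrary real-valued outcomes, and each point of the bounding curve is explicit up to the root of one monotone scalar equation. The earlier theorem is the end point of this curve, and we compute how much dependence is needed to reach it. We also find the sharp bounds when only the value $\gamma_I$ under independence is known. In particular, $|\gamma-\gamma_I|\le(2I/3)^{1/2}$, and the constant is optimal.
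\end{abstract}

\section{Causal inference between independence and arbitrary dependence}\label{sec:intro}

Let $Y(1)$ and $Y(0)$ be the potential outcomes of a unit under treatment and control, with marginal laws $\mu_1$ and $\mu_0$. The leading case is an ordinal outcome with categories $0,\ldots,J-1$, but we allow any laws on the real line. The relative treatment effect
\[
\gamma=\pr\{Y(1)>Y(0)\}-\pr\{Y(1)<Y(0)\}=E[\sgn\{Y(1)-Y(0)\}]
\]
uses only the ordering of the outcomes. It depends on their joint law, whereas an experiment reveals only $\mu_1$ and $\mu_0$.

One approach assumes independent potential outcomes \citep{Cheng,AK}. Then $\gamma$ equals the Mann--Whitney contrast $\gamma_I=\iint\sgn(x-y)\,\mu_1(\dd x)\mu_0(\dd y)$. Without independence, $\gamma$ and $\gamma_I$ can have opposite signs \citep{Hand}. A second approach assumes nothing about the dependence. For the probability of benefit this leads to the bounds of \citet{Makarov}; see \citet{FP}, \citet{Huang} and \citet{LDD}. For $\gamma$ with an ordinal outcome, \citet{LZD} proved that the sharp upper bound is the minimum of $J(J-1)/2$ explicit linear functions of the marginals. \citet{GSJ} obtained symbolic bounds in confounded and imperfectly randomized studies.

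The unrestricted bounds are often wide, and recent work has looked for a middle ground. \citet{MR} showed that standard notions of positive dependence do not make the independence value a lower bound on the probability of benefit. \citet{HL} identified $\gamma$ through a parametric copula and varied its parameter, so their conclusions depend on the chosen family.

We restrict the amount of dependence and leave its form free. For a joint law $P$, let $I(P)=\KL(P\,\|\,\mu_1\otimes\mu_0)$ be the mutual information, where $\KL$ is the Kullback--Leibler divergence. Like $\gamma$, it needs no scores for the categories. As a benchmark, if the potential outcomes are obtained by thresholding a bivariate normal pair with correlation $\rho$, then $I\le-\frac12\log(1-\rho^2)$ \citep[cf.][]{Linfoot}. For $0\le\kappa\le\infty$, the sharp upper bound is
\begin{equation}\label{eq:problem}
\gamma_U(\kappa)=\sup\{\gamma(P):\ P\text{ has marginals }\mu_1\text{ and }\mu_0,\ I(P)\le\kappa\},
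\end{equation}
and the sharp lower bound $\gamma_L(\kappa)$ is the infimum. Thus $\gamma_U(0)=\gamma_I$, and the theorem of \citet{LZD} evaluates $\gamma_U(\infty)$ for ordinal outcomes. We evaluate \eqref{eq:problem} for every $\kappa$ and all marginals.

Problem \eqref{eq:problem} is an entropic optimal transport problem \citep{Cuturi}, and \citet{GY} used this kind of interpolation between independence and the worst case in risk management. It is standard that the optimizer is a rescaled exponential kernel \citep{Sinkhorn,Csiszar}. In general, the two scaling functions must be computed by iteration. Our contribution is to solve the scaling equations for the sign comparison, ties included, and to draw the consequences. The solution relies both on the choice of mutual information and on the three-valued form of the comparison.

Section~\ref{sec:main} states the bounds, Section~\ref{sec:inference} treats estimation and covariates, and Section~\ref{sec:application} revisits a randomized trial. The proofs are in the Supporting Information.

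\section{Main results: Sharp bounds on $\gamma$ for every $\kappa$}\label{sec:main}

\subsection{Notation}

Let $F_1$ and $F_0$ be the distribution functions. For real $t$, put
\[
p_t=\mu_1\{t\},\quad q_t=\mu_0\{t\},\quad D_t=F_1(t)-F_0(t),\quad d_t=F_1(t)-F_0(t-),
\]
and let $c_0=\sup_tD_t\ge0$. Let $\muc$ be the non-atomic part of $\mu_0$. For an ordinal outcome $\muc=0$, so all integrals against it can be ignored. Sums and products over real indices run over the atoms of $\mu_0$. We write $x_+=\max(x,0)$ and use the conventions $0/0=0\log0=0$.

We first restate the known bound in a form that anticipates ours. For $t<t'$, checking the cases $x>y$, $x=y$ and $x<y$ gives
\[
1-\sgn(x-y)\ge \bm1_{\{x\le t\}}-\bm1_{\{y<t\}}+\bm1_{\{x\le t'\}}-\bm1_{\{y<t'\}}.
\]
Hence every joint law satisfies
\begin{equation}\label{eq:easy}
\gamma\le1-\delta,\qquad \delta=\sup_{t<t'}(d_t+d_{t'}).
\end{equation}
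For an ordinal outcome, sort $d_0,\ldots,d_{J-1}$ as $d_{(1)}\ge d_{(2)}\ge\cdots$. We have $d_0,d_{J-1}\ge0$ and $D_j\le\min(d_j,d_{j+1})$, so $c_0\le d_{(2)}$ and $\delta=d_{(1)}+d_{(2)}$. The linear functions of \citet{LZD} are $\delta_{jm}=1-d_{j-1}-d_{j+m-1}$. Their theorem therefore reads
\begin{equation}\label{eq:LZD}
\gamma_U(\infty)=1-d_{(1)}-d_{(2)}=\max_c\Big\{1-2c-\sum_{j=0}^{J-1}(d_j-c)_+\Big\}.
\end{equation}

Our formula replaces $(d_j-c)_+$ by the root of a quadratic. Fix $\beta>0$ and let $\omega=1/(1+e^\beta)$. For $c>c_0$, let $s_t$ be the solution of
\begin{equation}\label{eq:quadratic}
s_t(c-d_t+s_t)=\omega(p_t-s_t)(q_t-s_t),\qquad (d_t-c)_+\le s_t\le\min(p_t,q_t).
\end{equation}
The interval is nonempty because $d_t=q_t+D_t=p_t+D_{t-}$. On it the left side increases from zero and the right side decreases to zero, so the solution is unique. Explicitly,
\[
s_t=\frac{2\omega p_tq_t}{m_t+\{m_t^2+4\omega(1-\omega)p_tq_t\}^{1/2}},\qquad m_t=c-d_t+\omega(p_t+q_t).
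\]
This is the formula of \citet{Plackett} for a $2\times2$ table with odds ratio $\omega$. Put
\[
h_t=c-D_t,\qquad z_t=c-d_t+s_t,
\]
so that $0<z_t\le h_t$. We choose $c$ to solve
\begin{equation}\label{eq:root}
\sum_t\log\frac{h_t}{z_t}+\int\frac{\muc(\dd t)}{h_t}=2\beta .
\end{equation}
At this value of $c$, define
\begin{align}
\gamma_\beta&=\coth\beta-2c-(1-\omega)\sum_ts_t,\label{eq:gamma}\\
\Pi(\beta)&=\log(2\sinh\beta)-2\beta c+\int(1+\log h_t)\,\muc(\dd t)\nonumber\\
&\quad+\sum_t\Big\{h_t\log\frac{h_t}{z_t}+q_t\log z_t-p_t\log\Big(1-\frac{s_t}{p_t}\Big)-q_t\log\Big(1-\frac{s_t}{q_t}\Big)\Big\},\label{eq:Pi}
\end{align}
and $\kappa_\beta=\beta\gamma_\beta-\Pi(\beta)$. To describe the optimizer, we also need
\begin{equation}\label{eq:fg}
U(t)=\exp\Big\{-\int_t^\infty\frac{\muc(\dd v)}{h_v}\Big\}\prod_{v>t}\frac{z_v}{h_v},\qquad
f(t)=\frac{1-s_t/p_t}{U(t-)},\qquad g(t)=\frac{(1-s_t/q_t)U(t)}{h_t}.
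\end{equation}

\subsection{Main theorem, corollaries and remarks}

\begin{theorem}\label{thm:main}
Let $\mu_1$ and $\mu_0$ be any probability laws on $\R$.
\begin{enumerate}
\item[(a)] For each $\beta>0$, the left side of \eqref{eq:root} is strictly decreasing in $c>c_0$, and the equation has exactly one root. Every joint law with these marginals satisfies
\[
\beta\gamma-I\le\Pi(\beta).
\]
Equality holds for exactly one such law,
\[
P_\beta(\dd x,\dd y)=\frac{f(x)g(y)\,e^{\beta\sgn(x-y)}}{2\sinh\beta}\,\mu_1(\dd x)\mu_0(\dd y),
\]
and this law has $\gamma=\gamma_\beta$ and $I=\kappa_\beta$.
\item[(b)] The function $\beta\mapsto\kappa_\beta$ is continuous and nondecreasing, with limit $0$ at zero and a limit $\kappa^*\le\infty$ at infinity. The sharp upper bound satisfies
\[
\gamma_U(\kappa_\beta)=\gamma_\beta\qquad(\beta>0).
\]
For every finite $\kappa$,
\begin{equation}\label{eq:inf}
\gamma_U(\kappa)=\inf_{\beta>0}\frac{\kappa+\Pi(\beta)}{\beta}.
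\end{equation}
\item[(c)] If $\kappa^*\le\kappa\le\infty$, then $\gamma_U(\kappa)=1-\delta$. If $\kappa<\kappa^*$, then $\gamma_U(\kappa)<1-\delta$.
\end{enumerate}
\end{theorem}

Part (c) contains \eqref{eq:LZD} and extends it to all real-valued outcomes. The proof does not use \eqref{eq:LZD}; it lets $\beta\to\infty$ in \eqref{eq:gamma}. Lower bounds follow by symmetry.

\begin{corollary}\label{cor:lower}
The sharp lower bound is $\gamma_L(\kappa;\mu_1,\mu_0)=-\gamma_U(\kappa;\mu_0,\mu_1)$. Every value strictly between $\gamma_L(\kappa)$ and $\gamma_U(\kappa)$ is attained by a joint law with $I\le\kappa$. For ordinal outcomes, the end points are attained as well.
\end{corollary}

For ordinal outcomes, $\kappa^*$ is thus the least mutual information of any probability matrix that attains the bound of \citet{LZD}. It can be computed directly.

\begin{corollary}\label{cor:threshold}
Let the outcome be ordinal with $J\ge3$, and put $\ell(x)=x\log x$. Then $\kappa^*$ is the minimum, over $\max(c_0,d_{(3)})\le c\le d_{(2)}$, of
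\[
\sum_{j=0}^{J-1}\Big[\ell(|c-d_j|)+\ell\{p_j-(d_j-c)_+\}+\ell\{q_j-(d_j-c)_+\}-\ell(p_j)-\ell(q_j)-\ell(c-D_j)\Big].
\]
\end{corollary}

Benefit and harm can also be weighted unequally.

\begin{corollary}\label{cor:weights}
Let $a\ge0$, $b>0$ and $\kappa<\infty$. Put $W=e^{a\beta}$, $L=e^{-b\beta}$ and $\omega=(1-L)/(W-L)$. In \eqref{eq:root} and \eqref{eq:Pi}, replace $2\beta$ by $(a+b)\beta$ and $2\sinh\beta$ by $W-L$. Then the right side of \eqref{eq:inf} is the sharp upper bound on
$a\,\pr\{Y(1)>Y(0)\}-b\,\pr\{Y(1)<Y(0)\}$ subject to $I\le\kappa$.
\end{corollary}

The choice $a=0$ covers $\pr\{Y(1)\ge Y(0)\}$, and the limit $b\downarrow0$ covers $\pr\{Y(1)>Y(0)\}$.

\begin{remark}
If $\mu_0$ has no atoms, no equation needs to be solved. As $c$ ranges over $(c_0,\infty)$, the curve is traced by
\[
\beta=\frac12E\Big\{\frac1{c-D_{Y(0)}}\Big\},\quad \gamma=\coth\beta-2c,\quad
\kappa=\beta\coth\beta-\log(2\sinh\beta)-1-E\log\{c-D_{Y(0)}\}.
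\]
Its end point $1-2\sup_tD_t$ is the value given by the bounds of \citet{Makarov}.
\end{remark}

\begin{remark}
Let both marginals be uniform on three categories, and take $e^\beta=8$. Then $c=1/3$ and $s_j=z_j=1/12$. With rows indexed by $Y(1)$,
\[
P_\beta=\frac1{21}\begin{pmatrix}2&1&4\\4&2&1\\1&4&2\end{pmatrix},\qquad\gamma_\beta=\frac17,\qquad\kappa_\beta\approx0.1429.
\]
For uniform marginals on $J\ge3$ categories, Corollary~\ref{cor:threshold} gives $\kappa^*=\log J$. The unrestricted bound $1-2/J$ is then reached only if each potential outcome determines the other.
\end{remark}

\begin{remark}
Products like the one in \eqref{eq:fg} are familiar for kernels that vanish on one side of a staircase. Examples are the product-limit estimator for truncated data \citep{LB} and the factorization of rook polynomials of Ferrers boards \citep{GJW}. Here the constant $c$ accounts for the mass on the other side, and the $s_t$ account for ties.
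\end{remark}

\subsection{Sharp bounds given only the Mann--Whitney contrast}

A study may report $\gamma_I$ without the full marginals. One pair of marginals is then least favorable at every level of dependence.

\begin{theorem}\label{thm:MW}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $\gamma_I\in(-1,1)$ and let $\theta=\sgn(\gamma_I)\{1-(1-|\gamma_I|)^{1/2}\}$. Among all marginals with this $\gamma_I$, the uniform laws $\mu_0$ on $(0,1)$ and $\mu_1$ on $(\theta,1+\theta)$ maximize $\gamma_U(\kappa)$ and minimize $\gamma_L(\kappa)$ for every $\kappa$. For this pair, \eqref{eq:root} is
\begin{equation}\label{eq:shift}
\Big|\log\Big(1+\frac\theta c\Big)\Big|+\frac{1-|\theta|}{c+\theta}=2\beta,\qquad c>\max(0,-\theta).
\end{equation}
\item[(b)] Every joint law satisfies $|\gamma-\gamma_I|\le(2I/3)^{1/2}$. The constant $2/3$ cannot be reduced.
\end{enumerate}
\end{theorem}

Pinsker's inequality gives (b) only with $2$ in place of $2/3$. By (b), a sign reversal of the kind described by \citet{Hand} requires $I>3\gamma_I^2/2$.

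\section{Statistical inference}\label{sec:inference}

\subsection{Point estimation and confidence intervals}

Consider an ordinal outcome in a randomized experiment, with independent random samples of sizes $N_1$ and $N_0$ from $\mu_1$ and $\mu_0$. Let $\widehat\gamma_U(\kappa)$ be the bound computed from the sample proportions. The unrestricted bound \eqref{eq:LZD} is not differentiable where $d_{(2)}=d_{(3)}$, which obstructs regular inference \citep{HP}. Below the threshold, this difficulty does not arise.

\begin{proposition}\label{prop:clt}
Suppose that $J\ge3$, all marginal probabilities are positive, and $0<\kappa<\kappa^*$. Then $\gamma_U(\kappa)$ is locally a smooth function of the marginals. Let $\beta$ solve $\kappa_\beta=\kappa$. As $N_1,N_0\to\infty$, the ratio $\{\widehat\gamma_U(\kappa)-\gamma_U(\kappa)\}/\sigma_N$ converges in law to $N(0,1)$, where
\[
\sigma_N^2=\frac{\mathrm{var}[\log f\{Y(1)\}]}{\beta^2N_1}+\frac{\mathrm{var}[\log g\{Y(0)\}]}{\beta^2N_0}.
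\]
\end{proposition}

Substituting sample proportions in $\sigma_N$ gives asymptotically valid Wald intervals for the bound.

\subsection{Using covariates}

With an ordinal outcome and covariates $\bm X$, we can instead bound the conditional mutual information given $\bm X$ by $\kappa<\infty$. Let $\Pi(\beta\mid\bm X)$ be \eqref{eq:Pi} for the conditional marginals. The sharp upper bound is then
\begin{equation}\label{eq:cov}
\inf_{\beta>0}\frac{\kappa+E\{\Pi(\beta\mid\bm X)\}}{\beta}.
\end{equation}
At $\kappa=0$, this is the covariate-adjusted measure of \citet{AK}. For $\kappa\ge\log J$, it is the covariate-sharpened bound of \citet{LZD}.

\section{Application}\label{sec:application}

We return to the sexual assault resistance trial of \citet{Senn}, using the data reported by \citet{LZD}. From the worst category to the best, the counts are $(23,15,48,67,121,177)$ under treatment and $(42,40,62,103,184,11)$ under control. Evidence of benefit comes from the lower bound, so we apply Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold} with the arms exchanged. The table gives plug-in estimates, with $\rho=(1-e^{-2\kappa})^{1/2}$ as the normal benchmark.
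\begin{center}
\begin{tabular}{ccccc}
\hline
$\beta$&$c$&$\kappa$&$\rho$&$\widehat\gamma_L(\kappa)$\\
\hline
$0$&--&$0$&$0$&$0.387$\\
$\log3$&$0.700$&$0.073$&$0.37$&$0.246$\\
$\log9$&$0.510$&$0.218$&$0.59$&$0.156$\\
$\infty$&$0.391$&$0.730$&$0.88$&$0.028$\\
\hline
\end{tabular}
\end{center}
The unrestricted lower bound is close to zero. Reaching it requires as much mutual information as a normal pair with correlation $0.88$ has. Since $\kappa$ is not identified, we recommend reporting the whole curve.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supporting Information}\end{center}

\section{Overview and notation}

Section~\ref{sec:lemmas} proves three lemmas. The first is a standard duality argument, the second solves the scaling equations, and the third takes the limit $\beta\to\infty$. The later sections deduce the results of the main text.

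We use the following existence theorem; see \citet{Sinkhorn} for matrices and \citet{CL} for general probability spaces. If $K$ is positive and measurable with $\log K$ bounded, then there are positive measurable $f$ and $g$, with bounded logarithms, such that $f(x)g(y)K(x,y)\mu_1(\dd x)\mu_0(\dd y)$ has marginals $\mu_1$ and $\mu_0$.

To cover Corollary~\ref{cor:weights} at the same time, fix $a\ge0$ and $b>0$, and define $W$, $L$ and $\omega\in(0,1]$ as in that corollary. Let $u(x,y)$ equal $a$, $0$ or $-b$ according as $x>y$, $x=y$ or $x<y$. Write $\gamma(Q)=E_Q(u)$ and define $\gamma_U(\kappa)$ accordingly. Theorem~\ref{thm:main} concerns $a=b=1$, where $\omega=1/(1+e^\beta)$. For $\beta>0$, the existence theorem gives a law
\begin{equation}\label{eq:Sdef}
P_\beta(\dd x,\dd y)=\frac{f(x)g(y)e^{\beta u(x,y)}}{W-L}\,\mu_1(\dd x)\mu_0(\dd y)
\end{equation}
with the required marginals. In this supplement we \emph{define}
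\[
\gamma_\beta=\gamma(P_\beta),\quad\kappa_\beta=I(P_\beta),\quad\Pi(\beta)=\log(W-L)-\int\log f\,\dd\mu_1-\int\log g\,\dd\mu_0 .
\]
We also set $P_0=\mu_1\otimes\mu_0$ and $\Pi(0)=0$. Lemma~\ref{lem:solve} shows that these definitions agree with the formulas in the main text.

For right-continuous functions of bounded variation, we use the product rule $\dd(UV)=V\,\dd U+U_-\,\dd V$, where $U_-(t)=U(t-)$.

\section{Lemmas and their proofs}\label{sec:lemmas}

\subsection{Lemma \ref{lem:dual} and its proof}

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}
\item[(a)] Every $Q$ with the given marginals satisfies $\beta\gamma(Q)-I(Q)\le\Pi(\beta)$, with equality if and only if $Q=P_\beta$.
\item[(b)] The functions $\gamma_\beta$ and $\kappa_\beta$ are continuous and nondecreasing on $[0,\infty)$, and $\Pi(\beta)=\int_0^\beta\gamma_v\,\dd v$. Their limits $\gamma_\infty$ and $\kappa^*$ satisfy
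\begin{equation}\label{eq:kstar}
\kappa^*=\lim_{\beta\to\infty}\{\beta\gamma_\infty-\Pi(\beta)\}.
\end{equation}
If $\kappa_\beta<\kappa^*$, then $\gamma_\beta<\gamma_\infty$.
\item[(c)] We have $\gamma_U(\kappa_\beta)=\gamma_\beta$, and $\gamma_U(\kappa)\ge\gamma_\infty$ for $\kappa\ge\kappa^*$. Formula \eqref{eq:inf} holds for finite $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density in \eqref{eq:Sdef} has a bounded logarithm, whose expectation under $Q$ is $\beta\gamma(Q)-\Pi(\beta)$. Therefore
\begin{equation}\label{eq:pyth}
I(Q)=\KL(Q\,\|\,P_\beta)+\beta\gamma(Q)-\Pi(\beta),
\end{equation}
where both sides may be infinite. This proves (a).

Apply \eqref{eq:pyth} to $Q=P_{\beta'}$, exchange $\beta$ and $\beta'$, and add the two identities. Using $\kappa_\beta=\beta\gamma_\beta-\Pi(\beta)$ and Pinsker's inequality, we obtain
\[
(\beta-\beta')(\gamma_\beta-\gamma_{\beta'})=\KL(P_{\beta'}\|P_\beta)+\KL(P_\beta\|P_{\beta'})\ge\frac{(\gamma_\beta-\gamma_{\beta'})^2}{\max(a,b)^2}.
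\]
So $\gamma_\beta$ is nondecreasing and Lipschitz. By (a), $\Pi(\beta')\ge\Pi(\beta)+(\beta'-\beta)\gamma_\beta$ for all $\beta$ and $\beta'$. Hence $\Pi'(\beta)=\gamma_\beta$ and
\[
\kappa_\beta=\int_0^\beta(\gamma_\beta-\gamma_v)\,\dd v .
\]
This is continuous and nondecreasing. Monotone convergence gives $\kappa^*=\int_0^\infty(\gamma_\infty-\gamma_v)\,\dd v$, which is \eqref{eq:kstar}. The two integrals coincide if $\gamma_\beta=\gamma_\infty$. This proves (b).

By (a), $\gamma_U(\kappa)\le\{\kappa+\Pi(\beta)\}/\beta$ for all $\beta>0$. If $\kappa=\kappa_\beta$ with $\beta>0$, then $P_\beta$ attains this bound, which equals $\gamma_\beta$. If $\kappa=0$, then only $P_0$ is feasible, and the bound tends to $\gamma_0$ as $\beta\downarrow0$. If $\kappa\ge\kappa^*$, then every $P_\beta$ is feasible, so $\gamma_U(\kappa)\ge\gamma_\infty$; for finite $\kappa$, the bound tends to $\gamma_\infty$ as $\beta\to\infty$. By continuity of $\kappa_\beta$, these cases cover all $\kappa$.
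\end{proof}

\subsection{Lemma \ref{lem:solve} and its proof}

\begin{lemma}\label{lem:solve}
Make the replacements of Corollary~\ref{cor:weights}. The left side of \eqref{eq:root} is strictly decreasing in $c>c_0$, and the equation has a root. At this root, $\Pi(\beta)$ is given by \eqref{eq:Pi}, and the functions in \eqref{eq:Sdef} can be taken as in \eqref{eq:fg}. If $a=b=1$, then $\gamma_\beta$ is given by \eqref{eq:gamma}.
\end{lemma}

\begin{proof}
\emph{Step 1: Integrating the marginal constraints.} Let $\alpha=f\mu_1$ and $\lambda=g\mu_0$. After multiplying $f$ and dividing $g$ by a constant, we may assume that $\lambda(\R)=1-L/W$. Define
\[
c=\frac{L\,\alpha(\R)}{W-L},\qquad U(t)=1-\lambda(t,\infty),\qquad V(t)=c+\alpha(t,\infty).
\]
Then $U$ increases from $L/W$ to $1$, and $V$ decreases from $cW/L$ to $c$. We have
\begin{align*}
\int e^{\beta u(x,y)}\lambda(\dd y)&=W\{U(x-)-L/W\}+L\{1-U(x-)\}+(1-L)\lambda\{x\}\\
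&=(W-L)\big[U(x-)+\omega\lambda\{x\}\big],\\
\int e^{\beta u(x,y)}\alpha(\dd x)&=W\{V(y)-c\}+L\{cW/L-V(y)\}+(1-L)\alpha\{y\}\\
&=(W-L)\big[V(y)+\omega\alpha\{y\}\big].
\end{align*}
Let $\sigma$ be the atomic measure with masses $s_t=\omega\,\alpha\{t\}\lambda\{t\}$. The marginal constraints on \eqref{eq:Sdef} become
\begin{equation}\label{eq:margins}
\mu_1-\sigma=U_-\,\alpha,\qquad\mu_0-\sigma=V\lambda .
\end{equation}
By the product rule, $\dd(UV)=V\lambda-U_-\alpha=\mu_0-\mu_1$. Since $UV$ tends to $c$ at $-\infty$,
\begin{equation}\label{eq:UV}
U(t)V(t)=c-D_t=h_t .
\end{equation}
In particular, $h_t\ge cL/W>0$ for all $t$, so $c>c_0$.

\emph{Step 2: The quadratic and the scalar equation.} By \eqref{eq:margins},
\[
p_t-s_t=U(t-)\alpha\{t\},\qquad q_t-s_t=V(t)\lambda\{t\}.
\]
Together with \eqref{eq:UV}, this gives
\begin{equation}\label{eq:z}
U(t-)V(t)=h_t-q_t+s_t=c-d_t+s_t=z_t .
\end{equation}
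Hence $\omega(p_t-s_t)(q_t-s_t)=s_tz_t$. The numbers $s_t$, $z_t$, $p_t-s_t$ and $q_t-s_t$ are nonnegative, so $s_t$ is the solution of \eqref{eq:quadratic}.

By \eqref{eq:UV} and \eqref{eq:z}, the jump of $\log U$ at $t$ is $\log(h_t/z_t)$. By \eqref{eq:margins}, the non-atomic part of $\dd\log U$ is $\muc/(UV)=\muc/h$. The total increase of $\log U$ is $\log(W/L)=(a+b)\beta$, which gives \eqref{eq:root}. Integrating over $(t,\infty)$ instead gives the formula for $U$ in \eqref{eq:fg}. The formulas for $f$ and $g$ then follow, almost everywhere, from \eqref{eq:margins}.

\emph{Step 3: Monotonicity.} For an arbitrary $c>c_0$, let $\pi_t=1-z_t/h_t=(q_t-s_t)/h_t\in[0,1)$. Equation \eqref{eq:quadratic} reads $s_t(1-\pi_t)=\omega(p_t-s_t)\pi_t$. Therefore
\[
q_t=h_t\pi_t+p_t\,\frac{\omega\pi_t}{1-\pi_t+\omega\pi_t}.
\]
If $q_t>0$, then $\pi_t>0$, and the right side increases strictly in both $h_t$ and $\pi_t$. So $\pi_t$ decreases strictly in $c$, and so does $\log(h_t/z_t)=-\log(1-\pi_t)$. The sum in \eqref{eq:root} is finite because $\pi_t\le q_t/(c-c_0)$. The integrand $1/h_t$ also decreases strictly in $c$. Thus the left side of \eqref{eq:root} is strictly decreasing, and the number $c$ of Step 1 is the only root.

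\emph{Step 4: The value of $\Pi$.} By \eqref{eq:margins},
\[
\Pi(\beta)=\log(W-L)+\int\log U_-\,\dd\mu_1+\int\log V\,\dd\mu_0-\sum_t\Big\{p_t\log\Big(1-\frac{s_t}{p_t}\Big)+q_t\log\Big(1-\frac{s_t}{q_t}\Big)\Big\}.
\]
Use \eqref{eq:z} and integrate by parts, noting that $D$ vanishes at $\pm\infty$. The two integrals add up to
\begin{align*}
\int\log z\,\dd\mu_0+\int\log U_-\,\dd D&=\int\log z\,\dd\mu_0-\int D\,\dd\log U\\
&=\int\log z\,\dd\mu_0+\int h\,\dd\log U-c\log(W/L).
\end{align*}
By Step 2, $\int h\,\dd\log U=\muc(\R)+\sum_th_t\log(h_t/z_t)$. Also $z_t=h_t$ whenever $q_t=0$. This gives \eqref{eq:Pi}.

\emph{Step 5: The value of $\gamma_\beta$.} Let $a=b=1$. Under $P_\beta$,
\[
E(e^{-\beta u})=\frac{\alpha(\R)\lambda(\R)}{W-L}=2c\sinh\beta,\qquad
\pr(u=0)=\frac{\sum_t\alpha\{t\}\lambda\{t\}}{W-L}=\frac{\sum_ts_t}{1-e^{-\beta}}.
\]
Take expectations in the identity $e^{-\beta u}=\cosh\beta-u\sinh\beta-(\cosh\beta-1)\bm1_{\{u=0\}}$ and divide by $\sinh\beta$. Since
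\[
\frac{\cosh\beta-1}{(1-e^{-\beta})\sinh\beta}=\frac1{1+e^{-\beta}}=1-\omega,
\]
we obtain \eqref{eq:gamma}.
\end{proof}

\subsection{Lemma \ref{lem:limit} and its proof}

\begin{lemma}\label{lem:limit}
If $a=b=1$, then $\gamma_\infty=1-\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:easy}, it suffices to prove that $1-\gamma_\infty\le\delta$. Formula \eqref{eq:gamma} and $\gamma_\beta\ge-1$ give
\begin{equation}\label{eq:cbound}
2c\le1+\coth\beta .
\end{equation}
We may therefore let $\beta\to\infty$ along a sequence on which $c\to\bar c\ge c_0$. The numbers $s_t$ and $z_t$ are nonnegative, with $s_tz_t\le\omega\to0$ and $s_t-z_t=d_t-c$. Hence $s_t\to(d_t-\bar c)_+$. Let $\mathcal N=\{t:d_t>\bar c\}$, which consists of atoms of $\mu_0$. Since $s_t\le q_t$, dominated convergence in \eqref{eq:gamma} gives
\begin{equation}\label{eq:limit}
1-\gamma_\infty=2\bar c+\sum_{t\in\mathcal N}(d_t-\bar c).
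\end{equation}

We first show that $|\mathcal N|\le2$. For $t\in\mathcal N$, we have $z_t/h_t=\omega(p_t-s_t)\pi_t/s_t\le\omega/s_t$, so $\log(h_t/z_t)\ge\beta-O(1)$. The terms of \eqref{eq:root} are nonnegative and add up to $2\beta$, so there cannot be three such points.

We next show that, for every $\varepsilon>0$, at least two real numbers $t$ have $d_t>\bar c-\varepsilon$. Suppose instead that $d_t\le\bar c-\varepsilon$ for all $t$ other than some $t_0$. Because $D\le d$ and $D$ is right-continuous, $c_0\le\bar c-\varepsilon$. Eventually, then, $h_t\ge\varepsilon/2$ for all $t$, and $z_t\ge c-d_t\ge\varepsilon/2$ for $t\ne t_0$. Since $\log(h_t/z_t)\le q_t/z_t$, the integral in \eqref{eq:root} and the terms with $t\ne t_0$ add up to at most $2/\varepsilon$.

At $t=t_0$, either $z_t\ge\varepsilon/4$, or both $p_t-s_t=h_{t-}-z_t$ and $q_t-s_t=h_t-z_t$ exceed $\varepsilon/4$. In the second case, $z_t\ge s_tz_t\ge\omega\varepsilon^2/16$. In either case, $\log(h_t/z_t)\le\beta+O(1)$. The left side of \eqref{eq:root} is thus at most $\beta+O(1)$, a contradiction.

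It follows that $\mathcal N$ can be completed to a pair of distinct points, each with $d_t>\bar c-\varepsilon$. For this pair, \eqref{eq:limit} gives $d_t+d_{t'}\ge1-\gamma_\infty-2\varepsilon$. Letting $\varepsilon\downarrow0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $a=b=1$. Part (a) follows from Lemma~\ref{lem:dual}(a) and Lemma~\ref{lem:solve}. Part (b) follows from Lemma~\ref{lem:dual}(b) and (c).

For part (c), first let $\kappa\ge\kappa^*$. Then $\gamma_U(\kappa)\ge\gamma_\infty=1-\delta$ by Lemmas~\ref{lem:dual}(c) and~\ref{lem:limit}, and \eqref{eq:easy} gives equality. If $\kappa<\kappa^*$, then $\kappa=\kappa_\beta$ for some finite $\beta\ge0$. Lemma~\ref{lem:dual} then gives $\gamma_U(\kappa)=\gamma_\beta<\gamma_\infty=1-\delta$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Exchanging the arms changes the sign of $\gamma$ and preserves $I$. For fixed marginals, $I$ is convex and $\gamma$ is linear, so the attainable values form an interval. For ordinal outcomes, the feasible set is compact.
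\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Treat $c\ge c_0$ and $s_j\in[(d_j-c)_+,\min(p_j,q_j)]$ as free variables. Put $S=\sum_js_j$ and
\begin{align*}
\mathcal E(c,s)&=\sum_{j=0}^{J-1}\{\ell(s_j)+\ell(p_j-s_j)+\ell(q_j-s_j)+\ell(c-d_j+s_j)-\ell(p_j)-\ell(q_j)-\ell(c-D_j)\},\\
\Phi_\beta(c,s)&=2\beta c-S\log\omega+\mathcal E(c,s).
\end{align*}
Fix $c>c_0$. If $p_jq_j=0$, then $s_j=0$. Otherwise $\Phi_\beta$ is strictly convex in $s_j$, and its stationary point is the solution of \eqref{eq:quadratic}, which is interior. The derivative of $\min_s\Phi_\beta$ in $c$ is therefore $2\beta-\sum_j\log(h_j/z_j)$. By Lemma~\ref{lem:solve}, this is increasing and vanishes at the root of \eqref{eq:root}. That root gives the global minimum of $\Phi_\beta$, the boundary $c=c_0$ being covered by continuity. Substituting \eqref{eq:quadratic} and comparing with \eqref{eq:Pi}, we find
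\[
\min_{c,s}\Phi_\beta(c,s)=\log(2\sinh\beta)-\Pi(\beta).
\]
For large $\beta$, \eqref{eq:cbound} lets us restrict the minimum to the compact set where $c\le2$. Both $\log(2\sinh\beta)$ and $-\log\omega$ equal $\beta+o(1)$, and $S\le1$. Hence
\[
\beta(1-\delta)-\Pi(\beta)=\min_{c\le2,\,s}\{\beta(2c+S-\delta)+\mathcal E(c,s)\}+o(1).
\]
Now $2c+S\ge2c+\sum_j(d_j-c)_+\ge d_{(1)}+d_{(2)}=\delta$. Equality holds exactly when $s_j=(d_j-c)_+$ for all $j$ and $d_{(3)}\le c\le d_{(2)}$. This set is nonempty because $c_0\le d_{(2)}$. By compactness and continuity, the right side converges to the minimum of $\mathcal E$ over this set, which is the stated expression. The left side converges to $\kappa^*$ by \eqref{eq:kstar} and Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Combine Lemma~\ref{lem:dual}(c) and Lemma~\ref{lem:solve}, which hold for all $a\ge0$ and $b>0$.
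\end{proof}

\section{Proof of Theorem \ref{thm:MW}}

\emph{Step 1: Removing atoms.} Let $H=(F_1+F_0)/2$. Given a joint law, replace $Y(w)$, for $w=0,1$, by
\[
\widetilde Y(w)=(1-\xi_w)H\{Y(w)-\}+\xi_wH\{Y(w)\},
\]
where $\xi_0$ and $\xi_1$ are uniform on $(0,1)$ and independent of each other and of the outcomes. The average of the two new marginals is uniform, so neither has atoms. Also $Y(w)=H^{-1}\{\widetilde Y(w)\}$ almost surely. Thus strict inequalities are preserved, and ties are either kept or broken symmetrically. The values of $\gamma$ and $\gamma_I$ are unchanged, and $I$ does not increase. It therefore suffices to treat continuous marginals. Exchanging the arms sends $\theta$ to $-\theta$, so it also suffices to treat upper bounds.

Put $Z=-D_{Y(0)}$. For continuous marginals,
\begin{equation}\label{eq:Z}
E(Z)=\frac{\gamma_I}2,\qquad E\Big(\frac1{c+Z}\Big)=2\beta,\qquad\gamma_\beta=\coth\beta-2c .
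\end{equation}

\emph{Step 2: Part (a).} Suppose that $\theta>0$, so that $E(Z)=\theta-\theta^2/2$. The function $-D$ attains its maximum $M\in(0,1]$ at some $t^*$. For continuous $\phi\ge0$,
\[
E\{\phi(Z)\}\ge\int_{-\infty}^{t^*}\phi(-D)\,\dd(F_0-F_1)=\int_0^M\phi(v)\,\dd v .
\]
So the law of $Z$ dominates Lebesgue measure on $[0,M]$. As $Z\le M$, it follows that $E(Z)\le M^2/2+(1-M)M=M-M^2/2$, and hence $M\ge\theta$. Subtract Lebesgue measure on $[0,\theta]$ from the law of $Z$. The remainder is a nonnegative measure with mass $1-\theta$ and barycenter $\theta$.

If $\theta<0$, let $t^*$ maximize $D$ and integrate over $(t^*,\infty)$ instead. The same argument gives $c_0\ge|\theta|$. It also shows that the law of $Z$ is Lebesgue measure on $[\theta,0]$ plus a remainder with mass $1-|\theta|$ and barycenter $\theta$. If $\theta=0$, take the whole law as the remainder.

In every case, Jensen's inequality for the remainder gives
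\[
E\Big(\frac1{c+Z}\Big)\ge\Big|\log\Big(1+\frac\theta c\Big)\Big|+\frac{1-|\theta|}{c+\theta}\qquad(c>c_0).
\]
For the uniform pair in the theorem, the remainder is a point mass at $\theta$. That pair therefore has the prescribed $\gamma_I$ and gives equality, which proves \eqref{eq:shift}. The right side decreases in $c$, so for each $\beta$ the uniform pair has the smallest root. By \eqref{eq:Z}, it has the largest $\gamma_\beta$, and hence the largest $\Pi(\beta)=\int_0^\beta\gamma_v\,\dd v$. Part (a) follows from \eqref{eq:inf} for finite $\kappa$, and from $\gamma_U(\infty)=\gamma_\infty$ for $\kappa=\infty$.

\emph{Step 3: Part (b).} Jensen's inequality in \eqref{eq:Z} gives $2c\ge1/\beta-\gamma_I$. Hence
\[
\gamma_\beta\le\gamma_I+\coth\beta-1/\beta\le\gamma_I+\beta/3,\qquad\Pi(\beta)\le\beta\gamma_I+\beta^2/6 .
\]
By Theorem~\ref{thm:main}(a), $\gamma-\gamma_I\le\inf_{\beta>0}(I/\beta+\beta/6)=(2I/3)^{1/2}$. For equal continuous marginals, $\gamma_I=0$ and $\gamma_\beta=\coth\beta-1/\beta$. As $\beta\downarrow0$, we then have $\gamma_\beta\sim\beta/3$ and $\kappa_\beta\sim\beta^2/6$, so $\gamma_\beta^2/\kappa_\beta\to2/3$. \qed

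\section{Proofs for Section \ref{sec:inference}}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
The matrices $P_\beta=(p_{kl})$ belong to the exponential family whose sufficient statistics are $J-1$ row indicators, $J-1$ column indicators and $\sgn(k-l)$. The last statistic is not additive, as rows $0,1$ and columns $1,2$ show. The covariance matrix of the statistics is therefore positive definite.

By the implicit function theorem, $P_\beta$ is smooth in $\beta$ and the marginals. With the marginals fixed, $\partial\gamma_\beta/\partial\beta$ is a Schur complement of this covariance matrix, so it is positive. Hence $\partial\kappa_\beta/\partial\beta=\beta\,\partial\gamma_\beta/\partial\beta>0$. The solution $\beta$ of $\kappa_\beta=\kappa$ is thus unique and locally smooth in the marginals, and so is $\gamma_U(\kappa)$.

Along any smooth path in this family,
\[
\dd I=\sum_{k,l}\log\frac{p_{kl}}{p_kq_l}\,\dd p_{kl}=\beta\,\dd\gamma+\sum_k\log f(k)\,\dd p_k+\sum_l\log g(l)\,\dd q_l .
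\]
Setting $\dd I=0$ shows that the gradient of $\gamma_U(\kappa)$ is $-(\log f,\log g)/\beta$. Both variances in $\sigma_N^2$ are positive. Indeed, $1/f(k)$ is proportional to $\sum_lq_lg(l)e^{\beta\sgn(k-l)}$, which increases strictly in $k$, and similarly $1/g(l)$ decreases strictly in $l$. The multinomial central limit theorem and the delta method give the result.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cov}]
Averaging Theorem~\ref{thm:main}(a) over $\bm X$ shows that \eqref{eq:cov} is an upper bound. For sharpness, use $P_\beta$ with the same $\beta$ at every value of $\bm X$. This choice is measurable by \eqref{eq:fg} and the monotonicity of \eqref{eq:root}. Its effect is $\bar\gamma_\beta=E\{\gamma_\beta(\bm X)\}$, which is continuous and nondecreasing in $\beta$. We have $E\{\Pi(\beta\mid\bm X)\}=\int_0^\beta\bar\gamma_v\,\dd v$, and the conditional mutual information is $\int_0^\beta(\bar\gamma_\beta-\bar\gamma_v)\,\dd v$. The three cases in the proof of Lemma~\ref{lem:dual}(c) now apply to these averages.
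\end{proof}

\end{document}
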